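\documentclass{amsart}
\newtheorem{Thm}{Theorem}

\begin{document}

\title[Destabilized bridge spheres by twisting]{A direct proof that a knot can have destabilized bridge spheres of arbitrarily high bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\keywords{knots, bridge spheres, strong irreducibility, Dehn twists}

\begin{abstract}
We give a short proof of the theorem of Jang, Kobayashi, Ozawa and Takao that certain knots have a destabilized $(2k+5)$-bridge sphere for every $k\geq 0$.
It needs neither branched coverings nor the theorems of Casson--Gordon and Parris.
The same argument gives infinitely many knots having a destabilized $(2k+4)$-bridge sphere for every $k\geq 0$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We are concerned with how large the bridge number of a destabilized bridge sphere of a fixed knot can be.
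(The terms are explained in Section~\ref{preliminaries}.)

For some knots it is always the minimal bridge number.
Otal \cite{Otal1,Otal2} proved this for the trivial knot and for rational knots, and Ozawa \cite{Ozawa} for torus knots.

For other knots it can be larger.
Ozawa--Takao \cite{OT} found the first example, and Jang--Kobayashi--Ozawa--Takao \cite{JKOT} found knots for which it is unbounded.
Later, Lee \cite{Lee} gave non-minimal destabilized bridge spheres that are not strongly irreducible, and Pongtanapaisan--Rodman \cite{PR} gave links with destabilized bridge spheres of two prescribed bridge numbers.

In this paper, we reprove the main theorem of \cite{JKOT} in the following stronger form.
The knots $K_q(\mathbf a)$ and the sphere $S$ are described in Section~\ref{knots}.

\begin{Thm}\label{main}
For integers $p_1,p_2,p_3,p_4,q$ and non-negative integers $k,l$, let
\[
\mathbf a=(2p_1+1,\ \underbrace{1,\ldots ,1}_{k},\ 2p_3+1,\ 2p_4+1,\ \underbrace{-1,\ldots ,-1}_{l},\ 2p_2+1).
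\]
The knot type of $K_q(\mathbf a)$ depends only on $p_1,p_2,p_3,p_4,q$ and $l-k$.
If $|2p_i+1|\geq 5$ for every $i$ and $|q|\geq 7$, then $S$ is a strongly irreducible, and hence destabilized, $(k+l+4)$-bridge sphere of $K_q(\mathbf a)$.
\end{Thm}

\noindent
The case where $l=k+1$ and $q$ is even with $|q|\geq 12$ is \cite[Theorem~1]{JKOT}.
The case $l=k$ gives knots with a $4$-bridge sphere and destabilized bridge spheres of unbounded bridge number.
This settles the $4$-bridge half of a problem posed in \cite[Section~1]{JKOT}.
We do not treat the $3$-bridge half, or the second theorem of that paper.

The proof in \cite{JKOT}, which is the only earlier one we know, has three parts.
It identifies the $2$-fold branched covering of the knot with a surgery on a pretzel knot.
It then quotes Parris's theorem \cite{Parris} on incompressible Seifert surfaces of pretzel knots, and Casson--Gordon's theorem on twisted Heegaard surfaces (see \cite[Theorem~A]{MoS}).
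We keep Casson--Gordon's plan of twisting along a loop that meets every essential disk, but carry it out on the bridge sphere itself.
No covering then has to be identified.
Their theorem is replaced by one disk surgery (Section~\ref{twisting}), and Parris's theorem by the inspection of one word (Sections~\ref{words} and~\ref{proof}).
Apart from van Kampen's theorem and Wirtinger's relations, the proof of Theorem~\ref{main} uses only textbook facts about curves on surfaces \cite[Chapter~1]{FM}.

\section{Bridge spheres and the knots}\label{preliminaries}

In this section, we fix terminology and construct the knots.

\subsection{Bridge spheres}\label{spheres}

Let $S$ be a sphere transverse to a knot $K\subset S^3$, cutting $(S^3,K)$ into tangles $(B^+,\tau^+)$ and $(B^-,\tau^-)$.
It is an {\it $n$-bridge sphere} if each $\tau^\pm$ consists of $n$ arcs which cobound disjoint {\it bridge disks} with arcs in $S$.
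A properly embedded disk in $B^\pm\setminus\tau^\pm$ is {\it essential} if its boundary bounds no disk in $S\setminus K$, that is, if there are arcs of $\tau^\pm$ on both sides of it.
The sphere $S$ is {\it strongly irreducible} if every essential disk in $B^+$ meets every essential disk in $B^-$.
For $n\geq 2$, the frontier of a regular neighborhood of a bridge disk is essential.
So in that case $S$ is not strongly irreducible if it has disjoint bridge disks on opposite sides.

A {\it stabilization} adds a cancelling pair of an upper and a lower arc inside a small ball about a point of $K\cap S$.
A bridge sphere is {\it destabilized} if it is not the result of a stabilization.
A strongly irreducible $n$-bridge sphere with $n\geq 3$ is destabilized.
Indeed, after a stabilization the new lower arc has a bridge disk inside the small ball, while some old upper arc has a bridge disk outside it.

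\subsection{The knots}\label{knots}

Let $\mathbf a=(a_1,\ldots ,a_n)$ be a sequence of odd integers, with $n\geq 3$ and indices modulo $n$.
Let $S$ be a horizontal plane together with $\infty$, and let $O$ be a large round circle in $S$.
The words ``left'' and ``right'' refer to the view from the center of $O$.

Take a copy of $O$ slightly below $S$, and cut $n$ short gaps in it, numbered from left to right.
Let $\beta_i$ be the remaining arc between the $i$th and the $(i+1)$st gap.
From the two ends of the $i$th gap, raise two {\it legs} up to $S$, letting them revolve about each other through $a_i$ quarter-turns.
The positive sense is the one in which the left leg first moves towards the center.
Since $a_i$ is odd, one leg arrives inside $O$ and the other outside.
Join them by a small {\it arch} over $O$.
These two legs and their arch form the {\it $i$th column}.

Let $K_0(\mathbf a)$ be the union of the columns and the arcs $\beta_i$.
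It is a trivial knot, because the columns can be untwisted.
Let $K_q(\mathbf a)$ be obtained from it by giving $q$ full twists to the $n$ strands passing through the disk in $S$ bounded by $O$.
Equivalently, the two tangles are reglued by the $q$th power of a Dehn twist along $O$.
If we let each $\beta_i$ sag, the knot has $n$ maxima, all above $S$, and $n$ minima, all below $S$.
Thus $S$ is an $n$-bridge sphere of $K_q(\mathbf a)$.

These are the objects of \cite{JKOT} when $\mathbf a$ is as in Theorem~\ref{main} with $l=k+1$.
There they are introduced by a picture, and redrawn in \cite[Figures~6 and~7]{JKOT} as a quotient of the pretzel knot of type $\mathbf a$.
The quotient is by the half-turn whose axis pierces the middle of every band of the standard Seifert surface.
The Seifert surface descends to a disk bounded by $O$, with $n$ half-bands.
The $i$th half-band makes $a_i$ quarter-turns, and the image of the axis pierces its tip.
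The bridge sphere bounds a regular neighborhood of this disk.
Retracting the half-bands pulls the image of the axis into the columns above.
We use this comparison only to match the definitions.
Conventions of handedness do not matter, since the conclusions of Theorem~\ref{main} are invariant under mirror image.

\section{Dehn twists and twisting numbers}\label{twisting}

In this section, we introduce twisting numbers and use them to prove the following criterion.

\begin{Thm}\label{criterion}
Let $S$ be a bridge sphere of a knot $K$, and suppose that $S$ is not strongly irreducible.
Let $O\subset S\setminus K$ be a simple loop which meets every essential disk of both tangles, and let $T$ be a Dehn twist along $O$.
If $|q|\geq 7$, then the bridge sphere obtained by regluing the tangles by $T^q$ is strongly irreducible.
\end{Thm}

\noindent
This is the counterpart for bridge spheres of Casson--Gordon's theorem, which asks for six twists.
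Twisting numbers are familiar from Minsky \cite{Minsky}, and Yoshizawa \cite{Yoshizawa} used a version of them to extend that theorem.
The idea of doing surgery on a disk that meets $O$ minimally, used for (C) below, appears in Masur--Schleimer \cite[Section~10]{MaS}.

We use the following notation.
Give $X=S\setminus K$ a complete hyperbolic metric of finite area.
The boundary of an essential disk is neither trivial nor peripheral in $X$, and by hypothesis the same holds for $O$.
We represent all these loops by simple closed geodesics, and recall that geodesics meet minimally in their isotopy classes.
Let $\mathcal D^\pm$ be the set of geodesics bounding essential disks of $(B^\pm,\tau^\pm)$.
Every member of $\mathcal D^\pm$ crosses $O$.
The regluing replaces $\mathcal D^+$ by $T^q(\mathcal D^+)$.

Identify the universal cover of $X$ with the upper half-plane, so that the imaginary axis $\Lambda$ is a lift of $O$.
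Its stabilizer is generated by a map $g(z)=\lambda z$ with $\lambda>1$.
Call another lift of $O$ a {\it neighbor} if no third lift separates it from $\Lambda$.
The neighbors are disjoint semicircles to the left and to the right of $\Lambda$, and no two are nested.
For a neighbor $M$ with center $x\in\mathbb R$, put $h(M)=\log_\lambda|x|$, so that $h(gM)=h(M)+1$.

A {\it strand} of a closed geodesic is a lift of it that crosses $\Lambda$.
A strand $d$ crosses lifts of $O$ periodically, so it crosses exactly one left neighbor $M$ and exactly one right neighbor $M'$.
Its {\it twisting number} is
\[
t(d)=h(M')-h(M).
\]
We need three facts.

\medskip
\noindent
(A) {\it If a strand $d$ crosses no strand of a closed geodesic $c$, then $|t(d)-t(d')|\leq 1$ for every strand $d'$ of $c$.}
\medskip

Let $M,M'$ and $N,N'$ be the left and right neighbors crossed by $d$ and by $d'$, respectively.
If $|t(d)-t(d')|>1$, then some integer $j$ lies strictly between $h(M)-h(N)$ and $h(M')-h(N')$.
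The strand $g^jd'$ of $c$ then has one end nearer to the origin than the corresponding end of $d$, and the other end farther from it.
Hence it crosses $d$, a contradiction.

\medskip
\noindent
(B) {\it After replacing $T$ by $T^{-1}$ if necessary, the following holds.
If $c$ has a strand $d$, then the geodesic isotopic to $T^q(c)$ has a strand with twisting number $t(d)+q$.}
\medskip

We may take $T$ to preserve $O$ and to be supported in a thin annulus about it.
Two components of the preimage of the complement of this annulus adjoin the strip about $\Lambda$.
Let $\widetilde T$ be the lift of $T$ that is the identity on the left one.
On the right one it agrees with $g^{\pm1}$, and we choose $T$ so that the sign is $+$.
Then $\widetilde T^q$ preserves $\Lambda$ and every left neighbor, and takes each right neighbor $M'$ to $g^qM'$.
If $d$ crosses the neighbors $M$ and $M'$, then $\widetilde T^q(d)$ crosses each of $M$, $\Lambda$, $g^qM'$ once.
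So does the geodesic with the same ends, and this is the required strand.

\medskip
\noindent
(C) {\it Fix $\varepsilon\in\{+,-\}$, and let $e\in\mathcal D^\varepsilon$ meet $O$ in the fewest points.
Then every $c\in\mathcal D^\varepsilon$ has a strand that crosses no strand of $e$.}
\medskip

If $c$ does not cross $e$, any strand of $c$ will do.
Otherwise, let $D$ and $E$ be transverse essential disks bounded by $c$ and $e$.
By exchanging innermost disks, we may suppose that $D\cap E$ consists of arcs.
An outermost one in $D$ cuts off a subdisk $D_0$, and $\omega=D_0\cap c$ is an arc meeting $e$ only in its ends.
These ends divide $e$ into two arcs.
The union of $\omega$ with either of them bounds a disk made of $D_0$ and a piece of $E$.
Both disks are essential, since geodesics form no bigon.

Let $Y$ be the closure of the component of $X\setminus e$ containing the interior of $\omega$.
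Isotope $\omega$ in $Y$, letting its ends slide along $e$, to an arc $\omega'$ meeting $O$ in as few points as possible.
The two loops made of $\omega'$ and an arc of $e$ still bound essential disks, so both meet $O$.
If $\omega'$ missed $O$, these loops would share out the points of $e\cap O$, and each would have fewer than $e$.
This contradicts the choice of $e$, so $\omega'$ crosses $O$.

Choose a lift $\widetilde\omega'$ of $\omega'$ crossing $\Lambda$, and let $e_1,e_2$ be the lifts of $e$ containing its ends.
Then $\Lambda$ crosses $\widetilde\omega'$ only once and misses $e_1$ and $e_2$.
This is the bigon criterion for arcs \cite[Section~1.2]{FM}.
If it failed, $\Lambda$ would form a bigon with $\widetilde\omega'$, or a triangle with $\widetilde\omega'$ and some $e_i$.
An innermost such region, among all lifts of $O$ and $\omega'$, embeds in $Y$, and pushing $\omega'$ across it would reduce $|\omega'\cap O|$.
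Thus $\Lambda$ separates $e_1$ from $e_2$.

Undoing the isotopy gives a lift $\widetilde\omega$ of $\omega$ from $e_1$ to $e_2$.
The lift $d$ of $c$ containing it crosses $\Lambda$, and so is a strand.
It consists of $\widetilde\omega$, whose interior meets no lift of $e$, and two rays lying beyond $e_1$ and $e_2$.
A strand of $e$ meets $\Lambda$, so it is different from $e_1$ and $e_2$ and lies between them.
Hence it misses $d$, and (C) follows.

\medskip
We now prove Theorem~\ref{criterion}.
By (C) and (A), there are real numbers $t^+,t^-$ such that every member of $\mathcal D^\pm$ has a strand whose twisting number is within $1$ of $t^\pm$.
Suppose that regluing by $T^q$ gives a bridge sphere that is not strongly irreducible.
Then there are $c^\pm\in\mathcal D^\pm$ such that the geodesic isotopic to $T^q(c^+)$ does not cross $c^-$.
Choose strands $d^\pm$ of $c^\pm$ with $|t(d^\pm)-t^\pm|\leq1$.
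By (B) and (A) we have $|t(d^+)+q-t(d^-)|\leq 1$, and therefore
\[
|t^+-t^-+q|\leq 3 .
\]
By hypothesis, this applies also with $0$ in place of $q$.
Subtracting gives $|q|\leq 6$, which proves Theorem~\ref{criterion}.

\section{Cyclic words and free factors}\label{words}

In this section, we prove a test for an element to lie in no proper free factor of
\[
G=\langle x_1,\ldots ,x_n\mid x_1^2=\cdots =x_n^2=1\rangle ,\qquad n\geq 3 .
\]
A word in the $x_i$ is {\it cyclically reduced} if no two cyclically adjacent letters are equal.

\begin{Thm}\label{whitehead}
Let $w$ be a cyclically reduced word.
Suppose that, for every $i$ modulo $n$, the letters $x_{i-1}$ and $x_i$ are cyclically adjacent somewhere in $w$, in either order.
Then $w$ lies in no proper free factor of $G$.
\end{Thm}

\noindent
This is a form of Whitehead's cut vertex lemma \cite{Whitehead}; see Lyman \cite{Lyman} for free products in general.
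The $2$-connected condition of \cite[Section~4]{JKOT} is a geometric relative.
The proof below is in the spirit of Dicks \cite{Dicks}.

Assume that $G=H*H'$ with $w\in H$ and $H'\neq 1$.
Color an element of $G$ black if its normal form in $H*H'$ begins with a syllable from $H'$, and white otherwise.
Right multiplication by an element of $H$ never changes the color.
Right multiplication by $s\in H'$ can change the color of $f$ only if $f=1$ or $fs=1$.
Each $x_i$ is a finite product of syllables, so $f$ and $fx_i$ have the same color for all but finitely many $f$.
In other words, only finitely many edges of the Cayley tree of $G$ have ends of different colors.

Root the tree at $1$, and call a vertex {\it mixed} if it has infinitely many descendants of each color.
The root is mixed, since $w$ has infinite order, $w^m$ is white, and $sw^m$ is black for $1\neq s\in H'$.
A mixed vertex is an ancestor of an edge with ends of different colors, so there are only finitely many mixed vertices.
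Let $v$ be one farthest from the root.
For each child of $v$, almost all of its descendants have a single color, and both colors arise in this way.
The children are the vertices $vx_i$, with at most one residue $i$ omitted.
Hence there are two children $vx_{i-1}$ and $vx_i$ giving different colors.

Consider the line through $1$ in the tree that spells $\cdots www\cdots$.
By hypothesis, some translate of it, say by $f\in G$, passes through $vx_{i-1}$, $v$ and $vx_i$.
The vertices $fw^m$ then descend from one of these two children for $m\gg 0$, and from the other for $m\ll 0$.
So they take both colors.
But they all have the color of $f$, because $w\in H$.
This contradiction proves Theorem~\ref{whitehead}.

\section{Proof of Theorem~1}\label{proof}

In this section, we check that the sphere $S$ and the loop $O$ of Section~\ref{knots} satisfy the hypotheses of Theorem~\ref{criterion}, after first dealing with the knot type.
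Let $\mathbf a=(a_1,\ldots,a_n)$ be as in Theorem~\ref{main}, so that $n=k+l+4$, and write $K_q=K_q(\mathbf a)$.

The knot type depends on $k$ and $l$ only through $l-k$, for the following reason, which is the rotation argument of \cite{JKOT}.
The link $K_0\cup O$ lies in a solid torus with core $O$.
Meridian disks between the columns cut it into $n$ two-string tangles in cylinders.
A column with $a_i=\pm1$ winds once around $O$, in opposite directions for the two signs.
Its tangle is therefore a full twist of the cylinder.
A full twist slides past any tangle in a cylinder, so a column $1$ and a column $-1$ can be brought together and cancelled.
Thus the link type of $K_0\cup O$ is unchanged when $k$ and $l$ both increase by one.
This link type and $q$ determine the knot type of $K_q$.

From now on, we assume that $|2p_i+1|\geq 5$ for every $i$, and let $(B^\pm,\tau^\pm)$ be the tangles of $K_0$ above and below $S$.

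The sphere $S$ is not strongly irreducible for $K_0$.
The first arch has a small bridge disk, and the lower arc containing $\beta_2$ has a bridge disk lying near $\beta_2$ and the second and third columns.
These two disks are disjoint.

The loop $O$ meets every essential disk of $(B^+,\tau^+)$.
An essential disk missing $O$ would cut off at least one arch having both feet on the same side of $O$, and there is no such arch.

It remains to prove the same for $(B^-,\tau^-)$.
The group $\pi_1(B^-\setminus\tau^-)$ is freely generated by meridians $x_i$ of the arcs $\beta_i$, which we join radially to the vertical axis of $O$.
Killing their squares gives the group $G$ of Section~\ref{words}.
By van Kampen's theorem, an essential disk splits $G$ as a free product, in which each factor contains a meridian and so is non-trivial.
If the disk misses $O$, then $O$ is conjugate into one factor.
So it suffices to show that the class of $O$ lies in no proper free factor of $G$.

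We compute this class.
At the bottom of the $i$th column, the left and right legs have meridians $x_{i-1}$ and $x_i$.
By Wirtinger's relation, a positive half-turn changes a pair of meridians $(u,v)$ to $(uvu,u)$.
That is, it keeps the product $uv$ and multiplies the left meridian on the left by $uv$.
The column consists of $(a_i-1)/2$ half-turns followed by a positive quarter-turn, which brings the left leg inside $O$.
The inner leg therefore ends with meridian
\[
w_i=(x_{i-1}x_i)^{(a_i-1)/2}\,x_{i-1},
\]
and $O$ represents $w(\mathbf a)=w_1w_2\cdots w_n$.
In reduced form, $w_i$ is the alternating word of length $|a_i|$ in $x_{i-1}$ and $x_i$.
It begins and ends with $x_{i-1}$ if $a_i>0$, and with $x_i$ if $a_i<0$.

We next adjust the signs by automorphisms of $G$.
Suppose that one of the four entries $a_i=2p_j+1$ is next to an entry $\varepsilon=\pm1$.
Let $z$ be the generator shared by these two columns.
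Let $y$ be the other generator of the $i$th column, and $u$ the other generator of the column $\varepsilon$.
With $m=(a_i+\varepsilon)/2$, the two columns contribute to $w(\mathbf a)$ as follows.
\[
\begin{array}{c|cccc}
\text{entries}&(a_i,1)&(a_i,-1)&(1,a_i)&(-1,a_i)\\ \hline
\text{product}&(yz)^m&(yz)^myu&u(zy)^my&(yz)^m
\end{array}
\]
No other column involves $z$.
The automorphism that sends $z$ to $yzy$ and fixes the other generators inverts $yz$.
So it changes $m$ to $-m$, and takes $w(\mathbf a)$ to the word of the sequence in which $a_i$ is replaced by $-a_i-2\varepsilon$.
If $a_i$ and $\varepsilon$ have opposite signs, the new entry is $\varepsilon(|a_i|-2)$.
Each of the four entries $2p_j+1$ is next to at most one entry $\pm1$, so each needs to be changed at most once.
Automorphisms preserve the set of proper free factors.
We may therefore replace $\mathbf a$ by a sequence satisfying the following condition.
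\begin{itemize}
\item[$(*)$] If $|a_i|=1$, then $a_{i-1}$, $a_i$ and $a_{i+1}$ have the same sign.
\end{itemize}

Under $(*)$, the cyclic reduction of $w(\mathbf a)$ satisfies the hypothesis of Theorem~\ref{whitehead}.
To see this, we list the two letters that meet where $w_i$ is followed by $w_{i+1}$.
\[
\begin{array}{c|cccc}
\text{signs of }a_i,a_{i+1}&(+,+)&(-,-)&(+,-)&(-,+)\\ \hline
\text{letters}&x_{i-1}x_i&x_ix_{i+1}&x_{i-1}x_{i+1}&x_ix_i
\end{array}
\]
Cancellation occurs only in the last case.
There both words have length at least $3$ by $(*)$, and deleting $x_ix_i$ leaves $x_{i-1}x_{i+1}$, so the cancellation stops.
Hence each $w_i$ loses at most one end letter, and no letter is lost at a junction of equal signs.
If $|a_i|\geq 3$, then $x_{i-1}$ and $x_i$ remain adjacent inside $w_i$.
If $a_i=1$, they are adjacent at the junction of $w_i$ with $w_{i+1}$.
If $a_i=-1$, they are adjacent at the junction of $w_{i-1}$ with $w_i$.

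By Theorem~\ref{whitehead}, the class of $O$ lies in no proper free factor of $G$, and so $O$ meets every essential disk of $(B^-,\tau^-)$.
By Theorem~\ref{criterion}, $S$ is a strongly irreducible bridge sphere of $K_q$ whenever $|q|\geq 7$.
Since $n\geq 4$, it is destabilized, and Theorem~\ref{main} is proved.

\medskip
We remark that, for fixed $p_1,\ldots,p_4$ as above and fixed $l-k$, any infinite set of values of $q$ gives infinitely many knot types.
Kouno--Motegi--Shibuya \cite{KMS} proved that twisting a knot along an unknotted circle produces each knot type only finitely often, unless the circle bounds a disk disjoint from the knot or is a meridian of it (see also \cite[Section~1.1]{BM}).
In either exceptional case every $K_q$ would be trivial, as $K_0$ is.
But the trivial knot has no destabilized $n$-bridge sphere with $n\geq 2$ \cite{Otal1}, whereas $K_7$ has one.
Taking $l=k+1$ and $l=k$ now gives the infinite families with destabilized $(2k+5)$-bridge spheres and $(2k+4)$-bridge spheres, respectively, for all $k\geq0$.

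\end{document}
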